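\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[A short proof of a local density theorem]{A short proof of the local density theorem for generalised Andr\'asfai graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a conjecture of Erd\H os, among the $n$ vertices of a triangle-free graph one can always find $\lfloor n/2\rfloor$ that induce at most $n^2/50$ edges. Bedenknecht, Mota, Reiher, and Schacht proved this for graphs homomorphic to an Andr\'asfai graph, together with a sharp analogue for every higher odd-girth. We give a short proof of their theorem. It encodes the graph by one monotone map on the integers and treats all odd-girths and all numbers of vertices in the same way.
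\end{abstract}

\maketitle

\section{Introduction}

A graph on $n$ vertices is called \emph{$(\alpha,\beta)$-dense} when one cannot find $\lfloor\alpha n\rfloor$ vertices in it that induce at most $\beta n^2$ edges. The local density problem of Erd\H os, Faudree, Rousseau, and Schelp~\cite{EFRS} is to decide for which pairs $(\alpha,\beta)$ this property forces a triangle. Its best known instance goes back to Erd\H os~\cite{Er76}.

\begin{conjecture}[Erd\H os]\label{conj:erdos}
No triangle-free graph is $(1/2,1/50)$-dense.
\end{conjecture}

Krivelevich~\cite{Kr} proved this with $1/36$ in place of $1/50$, and Razborov~\cite{Ra} with $27/1024$. The conjecture itself is known for graphs with at most $n^2/12$ or at least $n^2/5$ edges, by Keevash and Sudakov~\cite{KS}, and for graphs with independence number at least $2n/5$, by Razborov~\cite{Ra}. This note gives a short proof of another known case.

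\subsection{Andr\'asfai graphs}
Let $d\ge1$. The \emph{Andr\'asfai graph} $F_d$ (see~\cite{An,Er57}) has the vertices $v_1,\dots,v_{3d-1}$, and $v_i$ is joined to $v_j$ precisely when $d\le|i-j|\le2d-1$. Norin and Yepremyan~\cite{NY} verified Conjecture~\ref{conj:erdos} for graphs of minimum degree at least $5n/14$, using that such graphs are homomorphic to $F_5$ if they are triangle-free. Bedenknecht, Mota, Reiher, and Schacht~\cite{BMRS} then showed that a homomorphism to any $F_d$ suffices.

\begin{theorem}[\cite{BMRS}*{}Theorem~1.2]\label{thm:two}
For every $d\ge1$, no graph homomorphic to $F_d$ is $(1/2,1/50)$-dense.
\end{theorem}

With the structure theorems of Jin~\cite{Ji} and of Chen, Jin, and Koh~\cite{CJK}, this yields the conjecture for minimum degree above $10n/29$, and for $3$-colourable graphs of minimum degree above $n/3$. Very recently Bispo, Mendon\c ca, and Mota~\cite{BMM} removed the assumption of $3$-colourability. Their proof uses Theorem~\ref{thm:two} as an ingredient.

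\subsection{Generalised Andr\'asfai graphs of higher odd-girth}
Given integers $k\ge2$ and $d\ge1$, put
\[
 p=(2k-1)(d-1)+2\qquad\text{and}\qquad q=(k-1)(d-1)+1\,.
\]
The \emph{generalised Andr\'asfai graph} $F^k_d$ has the vertices $v_1,\dots,v_p$, and $v_i$ is joined to $v_j$ precisely when
\begin{equation}\label{eq:def}
 q\le|i-j|\le p-q\,.
\end{equation}
In the language of circular colourings~\cite{Vi} this is the circular clique $K_{p/q}$. We have $F^2_d=F_d$ and $F^k_2=C_{2k+1}$, so the main result of~\cite{BMRS}, stated next, contains Theorem~\ref{thm:two}.

\begin{theorem}[Bedenknecht, Mota, Reiher, and Schacht]\label{thm:main}
For all integers $k\ge2$ and $d\ge1$, no graph homomorphic to $F^k_d$ is $\bigl(\frac12,\frac1{2(2k+1)^2}\bigr)$-dense.
\end{theorem}

As observed in~\cite{BMRS}, balanced blow-ups of $C_{2k+1}$ show that the constant cannot be lowered.

Our proof of Theorem~\ref{thm:main} is self-contained, but it owes its starting point to~\cite{BMRS}. From there we take the cyclic arrangement of the vertices, the two ways of estimating the number of edges among consecutive vertices (Lemma~2.2 and Claim~3.2 there), the case distinction at independent sets of size $kn/(2k+1)$, and the idea of extending a longest independent interval in both directions.

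What is new is that the argument is carried out on the orbits of a monotone map $f\colon\ZZ\to\ZZ$, which jumps over one independent interval at each step. The larger of the two cases in~\cite{BMRS} inscribes a regular $(2k-1)$-gon in the circle, combines several covering estimates for its arcs, and finishes separately for $k=2$, $k=3$, and $k\ge4$. We replace all of this by one local rule: a long step of $f$ is paid for by the next two steps. In the other case, \cite{BMRS} sums over a periodic system of intervals winding around the circle, whereas we choose the sparse set directly at a minimum of partial sums. That choice is the classical device behind the cycle lemma (see Dvoretzky and Motzkin~\cite{DM} and Spitzer~\cite{Sp}). Moreover, we need no geometric embedding, no passage to blow-ups, no divisibility assumption on $n$, and no fractional weights on endpoints.

The map $f$ is constructed in Section~\ref{sec:map}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

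\section{An arithmetic representation of generalised Andr\'asfai graphs}\label{sec:map}

From now on $G$ is a graph on $n\ge1$ vertices that is homomorphic to $F^k_d$. We identify $V(G)$ with $\ZZ/n\ZZ$ and let every integer stand for its residue class. The map $f$ in the first lemma plays the part of the lift of a circle map in the theory of rotation numbers. We write $f^j$ for its $j$-th iterate.

\begin{lemma}\label{lem:map}
For a suitable identification of $V(G)$ with $\ZZ/n\ZZ$, there is a non-decreasing map $f\colon\ZZ\to\ZZ$ such that for all integers $x$ and $y$:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} $f(x)>x$ and $f(x+n)=f(x)+n$;
\item\label{it:b} if $x<y<f(x)$, then $x$ and $y$ are not adjacent;
\item\label{it:c} $f^{2k-1}(x)\ge x+(k-1)n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a homomorphism $x\mapsto v_{c(x)}$ from $G$ to $F^k_d$ and label the vertices $0,\dots,n-1$ so that $c(0)\le\dots\le c(n-1)$. The rule $c(x+n)=c(x)+p$ extends $c$ to a non-decreasing map on $\ZZ$. Define
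\[
 f(x)=\min\{y\in\ZZ\colon c(y)\ge c(x)+q\}\,.
\]
This map is non-decreasing and satisfies~\ref{it:a}. If $x<y<f(x)$, then $0\le c(y)-c(x)<q$, while for adjacent vertices this difference is congruent modulo $p$ to one of $q,\dots,p-q$, by~\eqref{eq:def}. This proves~\ref{it:b}. Finally, $(2k-1)q=(k-1)p+1$ gives
\[
 c\bigl(f^{2k-1}(x)\bigr)\ge c(x)+(k-1)p+1>c\bigl(x+(k-1)n\bigr)\,,
\]
and~\ref{it:c} follows because $c$ is non-decreasing.
\end{proof}

We fix such a map and set
\[
 m=\lfloor n/2\rfloor\,,\qquad t=\frac n{2k+1}\,,\qquad\text{and}\qquad\ell(x)=f(x)-x\,.
\]
The \emph{step length} $\ell$ has period $n$. Since $(k-1)n=(2k-1)kt-t$, property~\ref{it:c} reads
\begin{equation}\label{eq:orbit}
 f^{2k-1}(x)-(2k-1)kt\ge x+1-t\,.
\end{equation}
For brevity we call $G$ \emph{dense} if it is $\bigl(\frac12,\frac1{2(2k+1)^2}\bigr)$-dense, that is, if any $m$ of its vertices induce more than $t^2/2$ edges. The second lemma translates this into inequalities for $f$.

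\begin{lemma}\label{lem:dense}
If $G$ is dense, then the following hold for all integers $x$ and $y$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:1} We have $f(x)<x+m$, and $\sum_{i=0}^{w-1}\bigl(x+m-f(x+i)\bigr)>t^2/2$ for some $w\ge1$.
\item\label{it:2} If $f(y)\ge x+m$, then $y-x>2\ell(x)-(2k-1)t$.
\item\label{it:3} If $y\le f(x)+m$, then $f(x)+f(y)<2x+4kt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the least integer with $f(z)\ge x+m$. We count the edges inside $\{x,\dots,x+m-1\}$ according to their smaller end $u$. By~\ref{it:b} the larger end lies in $[f(u),x+m)$, and this interval is empty for $u\ge z$. Hence
\[
 \frac{t^2}2<\sum_{x\le u<z}\bigl(x+m-f(u)\bigr)\,.
\]
In particular $z>x$, which means $f(x)<x+m$. So~\ref{it:1} holds with $w=z-x$.

If $f(y)\ge x+m$, then the sum has at most $A=y-x$ terms, and none of them exceeds $B=x+m-f(x)$. Thus $A$ and $B$ are positive and $2AB>t^2$. By the inequality of arithmetic and geometric means,
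\[
 A+2B>2t\qquad\text{and}\qquad 2A+B>2t\,.
\]
As $2m\le(2k+1)t$, the first of these inequalities gives~\ref{it:2}. The second one, applied to the pair $(f(x)-m,\,x)$ in place of $(x,y)$, says that
\[
 f(x)+f\bigl(f(x)-m\bigr)<2x+2m-2t\,.
\]
If $y\le f(x)+m$, then $y-n\le f(x)-m$, so $f(y)\le f\bigl(f(x)-m\bigr)+n$. Now~\ref{it:3} follows from $2m+n-2t\le2n-2t=4kt$.
\end{proof}

\section{Graphs homomorphic to generalised Andr\'asfai graphs}\label{sec:proof}

Let $L$ be the maximum of $\ell$. The two propositions below cover the ranges $L\le kt$ and $L>kt$, so together they prove Theorem~\ref{thm:main}. In the first range, \eqref{eq:orbit} forces the steps to be long on average.

\begin{proposition}\label{prop:small}
If $L\le kt$, then $G$ is not dense.
\end{proposition}

\begin{proof}
The last $2k-3$ steps in~\eqref{eq:orbit} have length at most $kt$ each, so
\begin{equation}\label{eq:two}
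 f^2(y)-y\ge 2kt-t+1=n-2t+1
\end{equation}
for every integer $y$. Let $\mu$ be the mean of $\ell$ over a period, and let $b(x)$ be the number of integers $u$ with $u\le x<f(u)$. Counting such pairs $(u,x)$ up to simultaneous shifts by multiples of $n$, once by $u$ and once by $x$, shows that $b$ has mean $\mu$ as well. If $y$ is the largest integer with $f(y)\le x$, then $b(x)=x-y$, and therefore
\[
 \ell(x)+b(x)=f(x)-y\ge f^2(y)-y\,.
\]
Averaging over $x$ and using~\eqref{eq:two}, we obtain $\mu\ge m-t+\frac12$.

The partial sums $\sum_{0\le u<x}(\ell(u)-\mu)$ are periodic in $x\ge0$. Choose an $x$ at which they are minimal. Then $\sum_{i=0}^{w-1}\ell(x+i)\ge w\mu$ for every $w\ge1$, whence
\begin{align*}
 \sum_{i=0}^{w-1}\bigl(x+m-f(x+i)\bigr)
 &=\sum_{i=0}^{w-1}\bigl(m-i-\ell(x+i)\bigr)\\
 &\le w(m-\mu)-\frac{w(w-1)}2
 \le wt-\frac{w^2}2\le\frac{t^2}2\,.
\end{align*}
By Lemma~\ref{lem:dense}\,\ref{it:1}, the graph $G$ is not dense.
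\end{proof}

In the second range we compare one orbit of $f$ with a progression of difference $kt$. The orbit falls behind during its first three steps, and it can never recover enough to satisfy~\eqref{eq:orbit}.

\begin{proposition}\label{prop:large}
If $L>kt$, then $G$ is not dense.
\end{proposition}

\begin{proof}
Suppose that $G$ is dense and write $L=kt+\delta$ with $\delta>0$. After a cyclic shift of the labels we have $f(0)=L$. Let $y$ be the largest integer with $f(y)<m$, and put
\[
 r_j=f^j(y)-jkt\qquad\text{for }j\ge0\,.
\]
Since $f(y+1)\ge m$, Lemma~\ref{lem:dense}\,\ref{it:2} with $x=0$ gives $y+1>2L-(2k-1)t=t+2\delta$. Together with~\eqref{eq:orbit} this yields
\begin{equation}\label{eq:end}
 r_{2k-1}>2\delta\,.
\end{equation}
Since $f^2(y)\le f(y)+L<f(0)+m$, Lemma~\ref{lem:dense}\,\ref{it:3} with $x=0$ gives $L+f^3(y)<4kt$, that is,
\begin{equation}\label{eq:start}
 r_3<-\delta\,.
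\end{equation}
Finally, every integer $x$ satisfies $f^2(x)<f(x)+m$ by part~\ref{it:1} of that lemma, and so $f(x)+f^3(x)<2x+4kt$ by part~\ref{it:3}. For $x=f^j(y)$ this becomes
\begin{equation}\label{eq:descent}
 r_{j+1}+r_{j+3}<2r_j\,.
\end{equation}

By~\eqref{eq:start} there is a largest index $j\le2k-1$ with $r_j<-\delta$. By~\eqref{eq:descent} one of $r_{j+1}$ and $r_{j+3}$ is below $-\delta$ too, so $j+3>2k-1$. Thus at most two steps lead from $r_j$ to $r_{2k-1}$, and each of them adds at most $L-kt=\delta$. Hence $r_{2k-1}<\delta$, contrary to~\eqref{eq:end}.
\end{proof}

\end{document}
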